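\documentclass[10pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,indentfirst,cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Claim}{Claim}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\MR}{\xrightarrow[\mathrm{MR}]{}}

\begin{document}

\title{Sharper canonical theorems in Euclidean Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A canonical theorem in Euclidean Ramsey theory finds a monochromatic or a rainbow copy of a given configuration in every coloring of the space, however many colors are used. Geh\'er, Sagdeev and T\'oth proved such theorems for acute triangles in $\R^3$ and for hypercubes in high dimension. We strengthen these results and their later extensions in three ways. First, for every non-degenerate triangle $T$, every coloring of $\R^3$, and even of an arbitrarily thin slab $\R^2\times[-\eta,\eta]$, contains a monochromatic or a rainbow copy of $T$. For general obtuse triangles this was known only in $\R^4$. Second, the least dimension that forces a monochromatic or a rainbow unit $m$-cube is $2^{m+O(\log m)}$. The earlier bounds were $\Omega(m\log m)$ and a quadruple exponential. Third, for every Ramsey set $A$ and every finite set $B$, every coloring of a space of sufficiently high dimension contains a monochromatic copy of $A$ or a rainbow copy of $B$. This was known when $B$ is Ramsey too.
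\end{abstract}

\textbf{Key words:} Euclidean Ramsey theory, canonical Ramsey property, rainbow configurations

\textbf{Mathematics Subject Classification:} 05D10, 52C10

\section{Introduction}

\textit{Euclidean Ramsey theory}, founded by Erd\H os, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS1}, asks which configurations appear in a single color whenever the space is finitely colored. Throughout the paper, a \textit{copy} is an isometric copy, and polytopes are identified with their vertex sets. One writes $X\xrightarrow{r}A$ if every $r$-coloring of $X$ contains a monochromatic copy of $A$. A finite set $A$ is \textit{Ramsey} if for every $r$ we have $\R^n\xrightarrow{r}A$ for some $n$.

With no limit on the number of colors, one has to accept \textit{rainbow} copies as well, that is, copies in which no color is repeated. We write $X\MR(A,B)$ if every coloring of $X$, with any set of colors, contains a monochromatic copy of $A$ or a rainbow copy of $B$. For $A=B$ we shorten this to $X\MR A$. Statements of this kind are called \textit{canonical}. Their study was started by Mao, Ozeki and Wang~\cite{MOW} and by Cheng and Xu~\cite{CX}.

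The first case to consider is that of a \textit{triangle}, by which we always mean three non-collinear points. Cheng and Xu~\cite{CX} showed that $\R^3\MR T$ for right triangles $T$. For the other triangles, the best general results are as follows.

\begin{Theorem}\label{old_triangle}
Let $T$ be a triangle.
\begin{itemize}\setlength{\itemsep}{0pt}
\item \textup{(Geh\'er, Sagdeev, T\'oth~\cite{GST})} If $T$ is acute, then $\R^3\MR T$.
\item \textup{(Fang, Ge, Shu, Xu, Xu, Yang~\cite{Fang})} If $T$ is obtuse, then $\R^4\MR T$.
\end{itemize}
\end{Theorem}

In addition, Rauch-M\"uller and Sagdeev~\cite{RS} verified by computer that $\R^2\MR T$ for 36 particular triangles. Our first result is that three dimensions are enough for all triangles, and that arbitrarily little of the third dimension is needed.

\begin{Theorem}\label{triangle}
For every triangle $T$ and every $\eta>0$, we have $\R^2\times[-\eta,\eta]\MR T$. In particular, $\R^3\MR T$.
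\end{Theorem}

One cannot take $\eta=0$, since a $2$-coloring of the plane by alternating strips avoids monochromatic copies of a given equilateral triangle~\cite{EGMRSS1}.

The other Euclidean result of~\cite{GST} concerns the $m$-dimensional unit hypercube $I^m$. Let $n(m)$ be the least $n$ with $\R^n\MR I^m$.

\begin{Theorem}[Geh\'er, Sagdeev, T\'oth~\cite{GST}]\label{old_cube}
The number $n(m)$ is finite for all $m\in\N$.
\end{Theorem}

Their proof gives a tower of height about $2m$. They remark that it can be refined to a quadruple exponential in $m$, and that $n(m)=\Omega(m\log m)$. We are not aware of later improvements. We determine $n(m)$ up to a factor $O(m^2)$.

\begin{Theorem}\label{cube}
There is an absolute constant $C$ such that $\dfrac{2^m}{20m}<n(m)\le Cm2^m$ for all $m\in\N$.
\end{Theorem}

On the qualitative side, Theorem~\ref{old_cube} was followed by canonical theorems for rectangles~\cite{Fang}, boxes~\cite{Shaw1}, simplices~\cite{GSXY}, products of simplices~\cite{Shaw2} and regular polygons of prime order~\cite{Shaw3}. All of them are covered by the following recent result.

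\begin{Theorem}[Sagdeev~\cite{Sag}]\label{old_general}
If both $A$ and $B$ are Ramsey, then $\R^n\MR(A,B)$ for some $n$.
\end{Theorem}

Its proof uses the characterization of Ramsey sets announced by OpenAI~\cite{OpenAI} to show that a certain set containing $B$ is Ramsey. So the assumption on $B$ is essential to that argument. We show that it can be dropped: $B$ does not even have to lie on a sphere.

\begin{Theorem}\label{general}
If $A$ is Ramsey and $B\subset\R^d$ is an arbitrary finite set, then $\R^n\MR(A,B)$ for some $n$.
\end{Theorem}

This property characterizes Ramsey sets, because for $|B|>r$ the relation $\R^n\MR(A,B)$ implies $\R^n\xrightarrow{r}A$. It is the canonical counterpart of an observation of Conlon and Fox~\cite{CF} on red copies of $A$ and blue copies of $B$. Our proof borrows a construction from~\cite{Sag}, but it rests only on the Hales--Jewett theorem and on classical facts from~\cite{EGMRSS1}. In particular, it makes Theorem~\ref{old_general} independent of~\cite{OpenAI}.

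\vspace{2mm}
\noindent\textbf{Paper outline.}
Section~\ref{Sec2} contains the proofs of Theorems~\ref{triangle} and~\ref{cube}. In Section~\ref{Sec3}, we prepare two lemmas on products and derive Theorem~\ref{general} from them. The three proofs are independent of each other. Section~\ref{Sec4} treats the square and lists what remains open.

\section{Bounds on the dimension}\label{Sec2}

\subsection{Triangles -- proof of Theorem~\ref{triangle}}

Let $a\le b\le c$ be the sides of $T$. As in~\cite{Fang}, we take two nearby points and study the points equidistant from them. The new ingredient is a parity argument.

An \textit{odd belt} for two points $P,Q\in\R^3$ is a sequence $X_0,X_1,\dots,X_\ell=X_0$ with $\ell$ odd such that $PX_iX_{i+1}$ and $QX_iX_{i+1}$ are copies of $T$ for all $0\le i<\ell$. This definition is symmetric in $P$ and $Q$.

\begin{Claim}\label{parity}
Let $X_0,\dots,X_\ell$ be an odd belt for $P,Q$, and suppose that each of the triangles $PX_iX_{i+1}$ and $QX_iX_{i+1}$ has exactly two colors. If $P$ has the color of $X_0$, then so does $Q$.
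\end{Claim}

\begin{proof}
Suppose that $X_0$ and $P$ are red, while $Q$ is blue. Let $X_i$ be red. Then $X_{i+1}$ is not red, because $PX_iX_{i+1}$ is not monochromatic. It is red or blue, because $QX_iX_{i+1}$ is not rainbow. So $X_{i+1}$ is blue. In the same way, if $X_i$ is blue, then $X_{i+1}$ is red. As $\ell$ is odd, $X_\ell=X_0$ is blue, a contradiction.
\end{proof}

\begin{Lemma}\label{belt}
There are arbitrarily small $\eps>0$ with the following property. If $|PQ|=\eps$ and $|XP|=|XQ|\in\{a,b,c\}$, then there is an odd belt for $P,Q$ that starts at $X$ and lies in the bisector plane of $PQ$, within distance $c$ from the midpoint of $PQ$.
\end{Lemma}

\begin{proof}
Let $|PQ|=2t<2a$, and let $O$ be the midpoint of $PQ$. For $s\in\{a,b,c\}$, the points at distance $s$ from both $P$ and $Q$ form a circle $C_s$ in the bisector plane, with center $O$ and radius $r_s=\sqrt{s^2-t^2}\le c$. Consider the triangles with sides
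\[
(r_b,r_c,a),\qquad (r_c,r_a,b),\qquad (r_a,r_b,c).
\]
For $t=0$ they are congruent to $T$, so they exist and are non-degenerate for all $t$ in some interval $[0,t_0]$ with $t_0>0$. Let $\alpha(t)$, $\beta(t)$, $\gamma(t)$ be their angles opposite to the last listed side. These are continuous functions of $t$.

The function $\gamma$ is strictly increasing. Indeed, let $h$ be the altitude of $T$ to its longest side. Its foot divides that side into parts $c_1,c_2>0$ with $c_1^2+h^2=a^2$ and $c_2^2+h^2=b^2$. We may assume that $t_0<h$. The triangle $(r_a,r_b,c)$ has the same base and the same foot, and its altitude is $\sqrt{h^2-t^2}$. Therefore,
\[
\gamma(t)=\arctan\frac{c_1}{\sqrt{h^2-t^2}}+\arctan\frac{c_2}{\sqrt{h^2-t^2}}.
\]

Take any $t_1\in(0,t_0]$. If $k$ is a large enough odd number, then the values of $k\gamma+\alpha+\beta$ at $0$ and at $t_1$ differ by more than $2\pi$. Hence, for some $t\in(0,t_1)$,
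\begin{equation}\label{closing}
k\gamma(t)+\alpha(t)+\beta(t)\in2\pi\Z.
\end{equation}
Put $\eps=2t$, and walk counterclockwise around $O$ as follows. Start on $C_a$ and make $k$ steps alternating between $C_a$ and $C_b$, each with central angle $\gamma(t)$. This ends on $C_b$. Then step to $C_c$ with central angle $\alpha(t)$, and finally to $C_a$ with central angle $\beta(t)$. The steps of these three kinds have lengths $c$, $a$ and $b$, respectively, so each step forms a copy of $T$ both with $P$ and with $Q$. By~\eqref{closing}, the walk is closed, and its length $k+2$ is odd. It visits all three circles, so after a rotation about the line $PQ$ it passes through $X$.
\end{proof}

Now suppose that the slab $\R^2\times[-\eta,\eta]$ is colored so that every copy of $T$ has exactly two colors. Let $\Pi=\R^2\times\{0\}$, and fix $\eps<\min\{a,\,a\eta/(2c)\}$ as in Lemma~\ref{belt}.

\begin{Claim}\label{circle}
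Let $X,P\in\Pi$ have the same color, and let $s=|XP|\in\{a,b,c\}$. Then all points of $\Pi$ at distance $s$ from $X$ have this color.
\end{Claim}

\begin{proof}
We may assume that $X=(0,0,0)$ and $P=(s,0,0)$, and that both points are red. Put $\tau=\eps^2/(2s)<\eps/2$. For $y\in[-\tau,\tau]$, consider the point
\[
Q=\Big(s-\tau,\ y,\ \sqrt{\eps^2-\tau^2-y^2}\Big).
\]
It lies in the slab, and it satisfies $|PQ|=\eps$ and $|XQ|=s$. Take the odd belt for $P,Q$ starting at $X$ that is given by Lemma~\ref{belt}. The horizontal component of the unit vector $(Q-P)/\eps$ has length at most $2\tau/\eps\le\eps/a$. Hence every unit vector orthogonal to $PQ$ has vertical component at most $\eps/a$ in absolute value. So the belt stays within distance $\eps/2+c\eps/a<\eta$ from $\Pi$, that is, inside the slab. By Claim~\ref{parity}, $Q$ is red.

Next, reflect in the vertical plane through $X$ and $Q$. This reflection preserves the slab, sends $P$ to a point $P'\in\Pi$, and sends our belt to an odd belt for $Q,P'$ starting at $X$. By Claim~\ref{parity} again, $P'$ is red.

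The point $P'$ is obtained by rotating $P$ about $X$ through the angle $2\arctan\big(y/(s-\tau)\big)$. As $y$ varies, this angle takes all values in an interval $[-\varphi,\varphi]$, where $\varphi>0$ depends only on $s$ and $\eps$. Finitely many such rotations take $P$ to any given point of the circle.
\end{proof}

Take any copy of $T$ in $\Pi$. Two of its vertices, $X$ and $P$, have the same color, say red. Let $s=|XP|$. Every point of $\Pi$ can be reached from $X$ by a path in $\Pi$ whose steps have length $s$. Applying Claim~\ref{circle} at the successive vertices of this path, we see that all of them are red. Thus the whole plane $\Pi$ is red, and it contains a monochromatic copy of $T$. This contradiction proves Theorem~\ref{triangle}.

\subsection{Hypercubes -- proof of Theorem~\ref{cube}}

We begin with the lower bound, which is trivial for $m\le3$. A coloring with fewer than $2^m$ colors has no rainbow copy of $I^m$, so it suffices to prove the next statement. The idea of coloring small cells at random and counting sign patterns comes from Conlon and Fox~\cite{CF}.

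\begin{Proposition}\label{lower}
If $m\ge4$ and $n\le2^m/(20m)$, then $\R^n$ has a $(2^m-1)$-coloring with no monochromatic copy of $I^m$.
\end{Proposition}

\begin{proof}
Partition $\R^n$ into the half-open cells of the grid $2^{-m}\Z^n$. They have diameter less than $1$, so every copy of $I^m$ meets exactly $2^m$ cells. Call such a set of $2^m$ cells a \textit{trace}.

We count the traces through a given cell. A copy of $I^m$ with a vertex $x$ in this cell consists of the points $x+\sum_{i\in J}v_i$, $J\subset[m]$, where $v_1,\dots,v_m$ are unit vectors. Fix one of the $n$ coordinates, and let $\xi_0,\xi_1,\dots,\xi_m$ be its values at $2^mx,2^mv_1,\dots,2^mv_m$. The integer $z=\lfloor\xi_0\rfloor$ is prescribed by the cell. The $2^m$ integers $\lfloor\xi_0+\sum_{i\in J}\xi_i\rfloor$ are determined by the position of $(\xi_0,\dots,\xi_m)$ relative to the hyperplanes
\[
\xi_0+\sum_{i\in J}\xi_i=z',\qquad J\subset[m],\quad z'\in\Z,\quad |z'-z|\le m2^m.
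\]
There are $M\le8^m$ of them, and $M$ hyperplanes divide $\R^{m+1}$ into at most $(2M+1)^{m+1}\le2^{5m^2}$ faces of all dimensions. Multiplying over the $n$ coordinates, we see that every cell lies in at most $2^{5m^2n}\le2^{m2^{m-2}}$ traces.

Color the cells independently and uniformly with $2^m-1$ colors. A trace is monochromatic with probability $p=(2^m-1)^{1-2^m}\le2^{-m2^{m-1}}$. It intersects at most $\Delta=2^{m+m2^{m-2}}$ traces, itself included. Since $ep\Delta<1$, the Lov\'asz local lemma~\cite[Chapter~5]{AS} shows that for every finite family of traces, some coloring makes none of them monochromatic. By compactness, one coloring works for all traces.
\end{proof}

For the upper bound we show, as in~\cite[Proposition~2]{GST}, that a random copy of $I^m$ is rainbow with positive probability. Instead of products of simplices, we use products of discrete cubes, and we estimate the probabilities by Fourier analysis.

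We equip $\{0,1\}^M$ with the uniform probability measure $\mu$, and take inner products and norms with respect to it. For $D\subset[M]$, the point $x\oplus D$ is obtained from $x$ by flipping the coordinates in $D$. For $S\subset[M]$, let $w_S(x)=(-1)^{\sum_{i\in S}x_i}$ and $\hat f(S)=\langle f,w_S\rangle$. If $f$ is the indicator of a set $F$, then $\hat f(\varnothing)=\sum_S\hat f(S)^2=\mu(F)$. If, moreover, $x$ is uniform and $D$ is a random set independent of $x$, then
\begin{equation}\label{fourier}
\Pr(x\in F,\ x\oplus D\in F)=\sum_S\hat f(S)^2\,\E(-1)^{|S\cap D|}.
\end{equation}

We need two known inequalities. For $0\le\rho\le1$, the \textit{noise operator} is defined by $\Phi_\rho h(x)=\E h(x\oplus D)$, where $D$ contains each coordinate independently with probability $(1-\rho)/2$. It has a non-negative kernel, and it is positive semidefinite because $\Phi_\rho w_S=\rho^{|S|}w_S$. Bonami's hypercontractive inequality, see~\cite[Chapter~9]{OD}, states that for every real function $h$,
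\begin{equation}\label{bonami}
\langle h,\Phi_\rho h\rangle\le\|h\|_{1+\rho}^2.
\end{equation}
Next, let $\kappa^M_d(k)=\E(-1)^{|S\cap D|}$, where $|S|=k$ and $D$ is a uniform $d$-element subset of $[M]$. This is the normalized Krawtchouk polynomial, and $\kappa^M_d(M-k)=(-1)^d\kappa^M_d(k)$. Harrow, Kolla and Schulman~\cite[Lemma~2.2]{HKS} proved that for an absolute constant $c_0\in(0,1)$,
\begin{equation}\label{hks}
|\kappa^M_d(k)|\le e^{-c_0dk/M}\qquad\text{for all integers }0\le d,k\le M/2.
\end{equation}

Our first step is a counting statement in the spirit of the forbidden distance theorem of Frankl and R\"odl~\cite{FR}. For our purposes, it is important that the exponent of $\mu(F)$ is exactly $2$.

\begin{Lemma}\label{edge}
Let $16\mid M$ and $F\subset\{0,1\}^M$. If $x$ is uniform and $D$ is an independent uniform subset of $[M]$ of size $M/4$, then
\[
\Pr(x\in F,\ x\oplus D\in F)\ge\mu(F)^2-e^{-c_0M/64}.
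\]
\end{Lemma}

\begin{proof}
Write $\kappa=\kappa^M_{M/4}$. By~\eqref{fourier}, it is enough to show that $\kappa(k)\ge-e^{-c_0M/64}$ for all $k$. Since $M/4$ is even, we may assume that $k\le M/2$. For $k\ge M/16$ we apply~\eqref{hks}. For smaller $k$ we show that $\kappa(k)>0$. The sum of $(-1)^{|(S\triangle\{i\})\cap D|}$ over $i\in[M]$ equals $(M-2|D|)(-1)^{|S\cap D|}$. Taking expectations, we get
\[
(M-k)\kappa(k+1)+k\kappa(k-1)=\tfrac M2\,\kappa(k).
\]
We have $\kappa(0)=1$ and $\kappa(1)=1/2$. If $\kappa(k)\ge\kappa(k-1)/4>0$ and $k\le M/16$, then $(M-k)\kappa(k+1)\ge(M/2-4k)\kappa(k)\ge M\kappa(k)/4$. So $\kappa(k+1)\ge\kappa(k)/4>0$, and we are done by induction.
\end{proof}

Put $\theta=c_0/32$. Choose a multiple $N$ of $8$ with $N=O(m)$ such that $\delta=e^{-c_0N/64}$ satisfies
\begin{equation}\label{choice}
(m\delta)^\theta\le8^{-m}.
\end{equation}
For $j\in[m]$, define
\[
N_j=2^jN,\qquad H_j=\big\{0,\,2/\sqrt{N_j}\big\}^{N_j}\subset\R^{N_j},\qquad a_j=\theta2^{1-j},\qquad\rho_j=\frac{1-a_j}{1+a_j}.
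\]
We identify $H_j$ with $\{0,1\}^{N_j}$. Flipping a quarter of the coordinates moves a point of $H_j$ by Euclidean distance exactly $1$. For later use, note that
\begin{equation}\label{rho}
\rho_j\ge1-2a_j=1-c_02^{-j-3}\ge\exp(-c_02^{-j-2}).
\end{equation}
For $F\subset H_1\times\dots\times H_j$ with indicator $f$, let $\sigma_j(F)=\langle f,(\Phi_{\rho_1}\otimes\dots\otimes\Phi_{\rho_j})f\rangle$. The core of the proof is that noise moves almost all of a set without hypercubes outside of itself.

\begin{Proposition}\label{unstable}
If $F\subset H_1\times\dots\times H_m$ contains no copy of $I^m$, then $\sigma_m(F)\le8^{-m}\mu(F)$.
\end{Proposition}

\begin{proof}
In each $H_i$, independently, choose a random pair $\{x,x\oplus D\}$ as in Lemma~\ref{edge}. The product $Q_j$ of the first $j$ pairs is a copy of $I^j$. For an arbitrary set $F\subset H_1\times\dots\times H_j$, let $F_x\subset H_1\times\dots\times H_{j-1}$ be its section over $x\in H_j$, and define
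\[
R_j(F)=\Pr(Q_j\subset F),\qquad g_j(F)=\Big(\E_x\,g_{j-1}(F_x)^{2^{j-1}}\Big)^{1/2^{j-1}}.
\]
For $j=0$ the product is a single point, and we put $g_0(F)=R_0(F)=\sigma_0(F)=\mu(F)\in\{0,1\}$. We prove by induction on $j$ that for every $F$,
\begin{equation}\label{two}
g_j(F)\le R_j(F)^{1/2^j}+j\delta\qquad\text{and}\qquad\sigma_j(F)\le\mu(F)\,g_j(F)^\theta.
\end{equation}
For $j=m$ and $R_m(F)=0$, these inequalities and~\eqref{choice} give the proposition. Both are clear for $j=0$.

The first inequality follows the classical count of boxes in dense hypergraphs~\cite{Erd}. Consider the random set $Y=\{x\in H_j:Q_{j-1}\subset F_x\}$. Lemma~\ref{edge} and the Cauchy--Schwarz inequality give
\[
R_j(F)+\delta^{2^j}\ge\E\,\mu(Y)^2\ge\big(\E\,\mu(Y)\big)^2=\big(\E_xR_{j-1}(F_x)\big)^2.
\]
By the induction hypothesis and the triangle inequality for the norm $\|\cdot\|_{2^{j-1}}$,
\[
g_j(F)\le\big(\E_xR_{j-1}(F_x)\big)^{1/2^{j-1}}+(j-1)\delta\le\big(R_j(F)+\delta^{2^j}\big)^{1/2^j}+(j-1)\delta\le R_j(F)^{1/2^j}+j\delta.
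\]

For the second inequality, let $f_x$ be the indicator of $F_x$, and put $h(x)=\sqrt{\sigma_{j-1}(F_x)}$. The operator $\Psi=\Phi_{\rho_1}\otimes\dots\otimes\Phi_{\rho_{j-1}}$ is positive semidefinite, so $\langle f_x,\Psi f_y\rangle\le h(x)h(y)$ for all $x,y\in H_j$. As $\Phi_{\rho_j}$ has a non-negative kernel, this implies $\sigma_j(F)\le\langle h,\Phi_{\rho_j}h\rangle$. Write $a=a_j$ and $G(x)=g_{j-1}(F_x)^{2^{j-1}}$. Then $1+\rho_j=2/(1+a)$, and the induction hypothesis reads $h(x)^2\le\mu(F_x)G(x)^a$. By~\eqref{bonami} and H\"older's inequality,
\[
\sigma_j(F)\le\Big(\E_x\,\mu(F_x)^{\frac1{1+a}}\,G(x)^{\frac a{1+a}}\Big)^{1+a}\le\big(\E_x\mu(F_x)\big)\big(\E_xG(x)\big)^a=\mu(F)\,g_j(F)^\theta.\qedhere
\]
\end{proof}

We now construct a finite set $W$ with $W\MR I^m$. For each $j\in[m]$, split $[m]$ into $\lceil m/2^j\rceil$ groups of size at most $2^j$. Give each group its own copy of $H_j$, called a \textit{block of level $j$}. Thus every $i\in[m]$ is assigned exactly one block of each level. Let $W\subset\R^n$ be the Cartesian product of all blocks. Its dimension is
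\[
n=\sum_{j=1}^m\lceil m/2^j\rceil\,2^jN\le(m^2+2^{m+1})N=O(m2^m).
\]

Put $d_j=N/4$ for $j<m$, and $d_m=N/2$. In every block of level $j$, choose pairwise disjoint sets of $d_j$ coordinates, one for each member of its group. Make these choices uniformly at random and independently for different blocks. The chosen sets occupy at most $2^jd_j\le N_j/2$ coordinates of the block. Let $D_i$ be the union of the $m$ sets chosen for $i$. The sets $D_1,\dots,D_m$ are pairwise disjoint, and flipping $D_i$ moves a point by squared distance
\[
\sum_{j=1}^m\frac{4d_j}{N_j}=\sum_{j=1}^{m-1}2^{-j}+2^{1-m}=1.
\]
So for an independent uniform $x\in W$, the points $x\oplus\bigcup_{i\in J}D_i$, $J\subset[m]$, form a random copy of $I^m$.

Suppose that $W$ is colored with no monochromatic copy of $I^m$. Fix $J\ne J'$ and an index $i\in J\triangle J'$. The two vertices corresponding to $J$ and $J'$ are $y$ and $y\oplus D$, where $D=\bigcup_{i'\in J\triangle J'}D_{i'}$, and $y$ is uniform and independent of $D$. The intersections of $D$ with the blocks are independent uniform subsets of prescribed sizes. Let $B_j$ be the set of coordinates of the block of level $j$ assigned to $i$. Then $N/4\le|D\cap B_j|\le N_j/2$. We apply~\eqref{hks} and~\eqref{rho} to these $m$ blocks, and the trivial bound $1$ to the others. For every $S\subset[n]$, this gives
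\[
\big|\E(-1)^{|S\cap D|}\big|\le\prod_{j=1}^m\Big(\rho_j^{|B_j\cap S|}+\rho_j^{|B_j\setminus S|}\Big)=\sum_L\prod_{j=1}^m\rho_j^{|B_j\cap(S\triangle L)|},
\]
where $L$ runs over the $2^m$ unions of some of the sets $B_1,\dots,B_m$.

Let $\Phi$ act as $\Phi_{\rho_j}$ on each $B_j$ and as the identity on the other blocks. Let $F$ be a color class, with indicator $f$. By~\eqref{fourier}, and since $\Phi$ has a non-negative kernel,
\[
\Pr(y\in F,\ y\oplus D\in F)\le\sum_L\langle fw_L,\Phi(fw_L)\rangle\le2^m\langle f,\Phi f\rangle.
\]
Here $\langle f,\Phi f\rangle$ is the average of $\sigma_m$ over the sections of $F$ obtained by fixing the coordinates outside $B_1\cup\dots\cup B_m$. No section contains a copy of $I^m$, so Proposition~\ref{unstable} yields $\langle f,\Phi f\rangle\le8^{-m}\mu(F)$. Summing over the color classes, we see that our two vertices share a color with probability at most $4^{-m}$. There are fewer than $4^m$ pairs of vertices, so the random copy is rainbow with positive probability. Theorem~\ref{cube} is proved.

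\section{General Ramsey sets}\label{Sec3}

\subsection{Two lemmas on products}

We use three facts from~\cite{EGMRSS1}. Every Ramsey set lies on a sphere (Theorem~13 there). A Cartesian product of Ramsey sets is Ramsey (Theorem~20). If $A$ is finite and $\R^n\xrightarrow{r}A$, then $Y\xrightarrow{r}A$ for some finite $Y\subset\R^n$ (Proposition~4). It is also clear that a set similar to a Ramsey set is Ramsey.

A \textit{combinatorial line} in $\Sigma^N$ is obtained by fixing the letters outside a non-empty set of \textit{variable} positions, and writing one common letter, which runs over $\Sigma$, in all variable positions.

\begin{Theorem}[Hales, Jewett~\cite{HJ}]\label{HJ}
For every finite set $\Sigma$ and every $r\in\N$, there is $N$ such that every $r$-coloring of $\Sigma^N$ has a monochromatic combinatorial line.
\end{Theorem}

Let $A$ and $E$ be non-empty finite sets, and let $e\in E$. An \textit{$e$-line} in $(A^N)^E$ is a subset in which the $e$-th coordinate runs over a combinatorial line of $A^N$, while the other coordinates are fixed. The following consequence of Theorem~\ref{HJ} is implicit in~\cite{Sag}.

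\begin{Lemma}\label{eline}
There is $N$ such that every coloring $(A^N)^E\to E$ contains, for some $e\in E$, an $e$-line whose points all have color $e$.
\end{Lemma}

\begin{proof}
Apply Theorem~\ref{HJ} with $\Sigma=A^E$ and $r=|E|$, and identify $\Sigma^N$ with $(A^N)^E$. Let $e$ be the color of a monochromatic line. Fix all coordinates of its variable letter except the $e$-th one. The resulting subset of the line is an $e$-line.
\end{proof}

The second lemma comes from the standard device of coloring a point by the pattern of colors in its layer. Note that only the subsets $Z_i$ have to be Ramsey.

\begin{Lemma}\label{uniform}
Let $Z_i\subset G_i$, $i\in[M]$, be finite Euclidean sets, where each $Z_i$ is Ramsey. Then there is $n$ such that every coloring of $\R^n$ contains a copy of $G=G_1\times\dots\times G_M$ whose coloring has the following property.
\begin{itemize}
\item[$(*)$] Let $x,y\in G$ satisfy $x_i=y_i\in Z_i$ for some $i$. If we replace both $x_i$ and $y_i$ by the same point of $Z_i$, then this does not affect whether the colors of $x$ and $y$ are equal.
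\end{itemize}
\end{Lemma}

\begin{proof}
We define finite sets $W_1,\dots,W_M$ in this order. Let $r_i$ be the number of partitions of the finite set
\[
W_1\times\dots\times W_{i-1}\times G_{i+1}\times\dots\times G_M.
\]
Choose a finite $Y_i\subset\R^{n_i}$ with $Y_i\xrightarrow{r_i}Z_i$, where $n_i$ is at least the dimension of $G_i$. Every isometric embedding $Z_i\to Y_i$ extends to an isometric embedding $G_i\to\R^{n_i}$. Fix one extension for each of them, and let $W_i$ be the union of $Y_i$ and the images of these extensions. Put $n=n_1+\dots+n_M$.

Given a coloring of $\R^n$, we choose copies $G_i'\subset W_i$ of $G_i$ in the reverse order. Suppose that $G'_{i+1},\dots,G'_M$ are chosen. For each $z\in Y_i$, the colors in the layer $W_1\times\dots\times W_{i-1}\times\{z\}\times G'_{i+1}\times\dots\times G'_M$ define one of the $r_i$ partitions. By the choice of $Y_i$, this partition is the same for all $z$ in some copy of $Z_i$. Let $G_i'\subset W_i$ be the extension of this copy. Then $(*)$ holds for the index $i$, however $G'_1\subset W_1,\dots,G'_{i-1}\subset W_{i-1}$ are chosen afterwards.
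\end{proof}

\subsection{Proof of Theorem~\ref{general}}

We may assume that $|A|,|B|\ge2$ and that all points of $A$ have the same norm. Let $E$ be the set of $2$-element subsets of $B$, and let $p=|E|$. Denote the two points of $e\in E$ by $e^-$ and $e^+$. Take $N$ from Lemma~\ref{eline}. The set $U=A^N$ is Ramsey, and all its points have the same norm $\rho$.

Our building block is a family of scaled copies of $B$ in which $e^-$ stays fixed, while $e^+$ runs over a scaled copy of $U$. This construction, the choice of the scale $q$ below, and the final passage to a diagonal are taken from Sagdeev~\cite{Sag}, who builds on~\cite{Moore,GSXY}. In~\cite{Sag}, the whole block is shown to be Ramsey, which is false for general $B$. We avoid this by taking many blocks and letting each copy of $B$ vary in only $p$ of them. In the other blocks it rests at a point of a Ramsey subset.

Let $q$ be a multiple of $N!$ so large that $\beta_e=\sqrt{p/q}\,/\,|e^+-e^-|$ satisfies $\beta_e\rho<1$ for all $e\in E$. For $u\in U$ and $b\in B$, put
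\[
w_e(u)=\Big(\beta_eu,\ \sqrt{1-\beta_e^2\rho^2}\Big),\qquad g_e(u,b)=\frac1{\sqrt p}\,(b-e^-)\otimes w_e(u),\qquad z_e(u)=g_e(u,e^+).
\]
Here $v\otimes w=(v_iw_j)_{i,j}$, so $|v\otimes w|=|v||w|$. Since $w_e(u)$ is a unit vector, we have
\begin{equation}\label{block}
|g_e(u,b)-g_e(u,b')|=\frac{|b-b'|}{\sqrt p},\qquad g_e(u,e^-)=0,\qquad|z_e(u)-z_e(u')|=\frac{|u-u'|}{\sqrt q}.
\end{equation}
Let $G_e=g_e(U\times B)$ and $Z_e=z_e(U)\subset G_e$. The set $Z_e$ is similar to $U$, so it is Ramsey.

Let $K$ be the number of pairs that consist of an element $e\in E$ and an $e$-line in $U^E$, and put $L=Kq$. Apply Lemma~\ref{uniform} to $pL$ factors indexed by $(e,\ell)\in E\times[L]$, where the factor $(e,\ell)$ is $G_e$ with the subset $Z_e$. Let $G$ be the product of these factors. It remains to show that a coloring of $G$ with property $(*)$ and with no rainbow copy of $B$ contains a monochromatic copy of $A$.

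For $\lambda\in[L]^E$ and $u\in U^E$, a \textit{$(\lambda,u)$-embedding} is a map $\psi\colon B\to G$ of the following form.
\begin{itemize}\setlength{\itemsep}{0pt}
\item In each of the $p$ \textit{active} factors $(e,\lambda_e)$, the coordinate of $\psi(b)$ is $g_e(u_e,b)$.
\item In every other factor $(e,\ell)$, the coordinate of $\psi(b)$ is a point of $Z_e$ that does not depend on $b$.
\end{itemize}
By~\eqref{block}, $\psi$ is an isometry. So $\psi(e^-)$ and $\psi(e^+)$ have the same color for some $e\in E$. By $(*)$, this stays true when we change the points in the non-active factors one at a time. Hence we can choose a pair $e=c_\lambda(u)$ such that $\psi(e^-)$ and $\psi(e^+)$ have the same color for \textit{every} $(\lambda,u)$-embedding $\psi$.

For each $\lambda$, Lemma~\ref{eline} gives an element $e$ and an $e$-line on which $c_\lambda$ equals $e$. One of the $K$ possible outcomes occurs for at least $L^p/K=qL^{p-1}$ values of $\lambda$. Fix this $e$ and this $e$-line. Let $u_{e'}$, $e'\ne e$, be the fixed coordinates of the $e$-line, and let $\Lambda\subset U$ be the combinatorial line traced by its $e$-th coordinate. If $\Lambda$ has $t$ variable positions, then it is a copy of $\sqrt t\,A$. Since $t\le N$, the number $h=q/t$ is an integer. By the pigeonhole principle, at least $q\ge h$ of our values of $\lambda$ agree outside the $e$-th coordinate. Take $h$ of them, $\lambda^1,\dots,\lambda^h$. Denote their distinct $e$-th coordinates by $\ell_1,\dots,\ell_h$, and their common other coordinates by $\lambda_{e'}$.

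For $v_1,\dots,v_h\in\Lambda$, define a point $x(v_1,\dots,v_h)\in G$ as follows. Its coordinate is $z_e(v_k)$ in the factor $(e,\ell_k)$ for $k\in[h]$, and $g_{e'}(u_{e'},e^+)$ in the factor $(e',\lambda_{e'})$ for $e'\ne e$. In each remaining factor, it is a point of the Ramsey subset, fixed once and for all.

\begin{Claim}\label{constant}
All points $x(v_1,\dots,v_h)$ have the same color.
\end{Claim}

\begin{proof}
Fix $k\in[h]$, and let $u$ be the point of our $e$-line with $u_e=v_k$. Consider the $(\lambda^k,u)$-embedding $\psi$ that agrees with $x(v_1,\dots,v_h)$ in the non-active factors. This is allowed, because $z_e(v_{k'})\in Z_e$ for all $k'\ne k$. Since $g_e(v_k,e^+)=z_e(v_k)$, we have $\psi(e^+)=x(v_1,\dots,v_h)$. As $c_{\lambda^k}(u)=e$, this point has the color of $\psi(e^-)$.

The only factor in which $\psi$ depends on $v_k$ is $(e,\ell_k)$, and there the coordinate of $\psi(e^-)$ is $0$ by~\eqref{block}. So the point $\psi(e^-)$ does not depend on $v_k$, and neither does the color of $x(v_1,\dots,v_h)$. This holds for every $k$, which proves the claim.
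\end{proof}

By~\eqref{block}, the diagonal $\{x(v,\dots,v):v\in\Lambda\}$ is a copy of $\Lambda$ scaled by $\sqrt{h/q}=1/\sqrt t$. So it is a copy of $A$, and it is monochromatic by Claim~\ref{constant}. Theorem~\ref{general} is proved.

\section{Concluding remarks}\label{Sec4}

\noindent\textbf{Triangles in the plane.}
Whether $\R^2\MR T$ holds for all non-equilateral triangles was asked in~\cite{GST} and conjectured in~\cite{RS}. According to a note in~\cite{RS}, a proof for two colors has been announced. Theorem~\ref{triangle} does not settle the question, because our belts need two points placed almost vertically above each other. The proof also needs a positive altitude, so it says nothing about collinear triples. For the triple $\{0,1,2\}$ in high dimension, see the announcement in~\cite{Sag}.

\vspace{2mm}
\noindent\textbf{The gap in Theorem~\ref{cube}.}
We do not know the exact order of $n(m)$. Our lower bound uses only $2^m-1$ colors. Is $n(m)$ within a constant factor of the least $n$ with $\R^n\xrightarrow{2^m-1}I^m$? Proposition~\ref{lower} and Theorem~\ref{cube} show that the ratio of these two numbers is $O(m^2)$.

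\vspace{2mm}
\noindent\textbf{The square.}
The bound $n(2)\le1001$ stated in~\cite{GST} can be lowered to $n(2)\le44$ by a short averaging argument. Let $f_1,\dots,f_{44}$ be orthogonal vectors of length $1/\sqrt2$, and color the lattice they generate with no monochromatic unit square. For any lattice point $y$ and any color, the pairs $\{i,j\}$ for which $y+f_i+f_j$ has this color form a graph with no $4$-cycle, since a $4$-cycle gives a unit square, as observed in~\cite{EGMRSS1}. Such a graph on $k$ vertices has at most $k(1+\sqrt{4k-3})/4$ edges~\cite{Rei}. This means at most $155$ of the $946$ pairs for $k=44$, and at most $145$ of the $861$ pairs for $k=42$.

Take distinct random indices $i,j,i',j'$, put $u=f_i+f_j$ and $v=f_{i'}+f_{j'}$, and choose $x$ uniformly from a large box in the lattice. Each vertex of the square $\{x,x+u,x+v,x+u+v\}$ is independent of $(u,v)$, up to an error $o(1)$ in total variation as the box grows. Conditioning on one endpoint, we see that each side is monochromatic with probability at most $155/946+o(1)$. The diagonals have the form $\{y,y\pm v+u\}$. Conditioning on $y$ and $v$, we see that each of them is monochromatic with probability at most $145/861+o(1)$. Since $4\cdot\frac{155}{946}+2\cdot\frac{145}{861}<1$, some unit square is rainbow.

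\end{document}
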